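\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Optimal Mean-Field Rates and Correlation Estimates\\ for Bounded Measurable Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Newton's equations for $N$ particles in the mean-field scaling, without noise and with a bounded measurable interaction force. For smooth tensorized data, we show that the $m$-particle marginal is within $Cm/N$ of the tensorized Vlasov solution in total variation, for as long as the mean force stays Lipschitz. This is optimal in both $m$ and $N$. For such forces the known rate was $N^{-1/2}$, while the rate $N^{-1}$ was known for forces in $W^{1,\infty}\cap H^2$ and for short times. We obtain the same upper bound for unbounded forces in $H^1\cap L^4$. For bounded forces we also control the direct cumulants of all orders at the fluctuation scale. The proof pairs approximate solutions of the forward and backward Liouville equations, built by velocity averaging, in such a way that their errors multiply.
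\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be $\mathbb R^d$ or $\mathbb T^d$, with $d\ge1$, and let $\cD=\Omega\times\mathbb R^d$. We study $N\geq2$ particles $z_i=(x_i,v_i)\in\cD$ obeying
\[
\dot x_i=v_i,\qquad \dot v_i=\frac1{N-1}\sum_{j\ne i}K(x_i-x_j).
\]
Their joint law solves the Liouville equation
\begin{equation}\label{liouville}
\partial_tF_N+\sum_{i=1}^N\Big(v_i\cdot\nabla_{x_i}+\frac1{N-1}\sum_{j\ne i}K(x_i-x_j)\cdot\nabla_{v_i}\Big)F_N=0 .
\end{equation}
We write $F_{N,m}$ for the law of the first $m$ particles. When $F_N(0)=(f^0)^{\otimes N}$, the question is how fast $F_{N,m}$ approaches $f^{\otimes m}$, where
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf+(K*f)\cdot\nabla_vf=0,\qquad f(0)=f^0,
\end{equation}
and $K*f(x)=\int K(x-x')f(z')\,dz'$. We make two standing assumptions.
\begin{enumerate}
\item[(H1)] $f^0$ is a positive probability density in the Schwartz class, $\nabla\log f^0$ and all its derivatives grow at most polynomially, and $\int e^{c|\nabla\log f^0|}f^0<\infty$ for some $c>0$.
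\item[(H2)] $f$ is a bounded weak solution of \eqref{vlasov} on $[0,T]$, with values in probability densities, and $K*f\in L^\infty(0,T;W^{1,\infty})$.
\end{enumerate}
Gaussians on $\mathbb R^{2d}$ and smooth positive local Maxwellians on $\mathbb T^d\times\mathbb R^d$ satisfy (H1). A rough kernel need not define a flow, so we work with \emph{admissible} solutions of \eqref{liouville}, that is, with arbitrary weak limits of the dynamics with mollified kernel. They always exist; see Appendix~\ref{app}.

\begin{theorem}\label{main}
Assume (H1) and (H2), and let $F_N$ be an admissible solution with $F_N(0)=(f^0)^{\otimes N}$.
\begin{enumerate}
\item If $K\in L^\infty(\Omega;\mathbb R^d)$, there is $C$, independent of $m$ and $N$, such that
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|F_{N,m}(t)-f(t)^{\otimes m}\|_{L^1(\cD^m)}\le C\,\frac mN,\qquad 1\le m\le N .
\end{equation}
\item The same bound holds if $K\in H^1\cap L^4(\Omega;\mathbb R^d)$.
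\item If $K\in L^\infty$ is not a.e.\ constant, then for every sufficiently small $t>0$ there is $c_t>0$ such that, for all large $N$,
\[
\|F_{N,m}(t)-f(t)^{\otimes m}\|_{L^1(\cD^m)}\ge c_t\,\frac mN,\qquad 2\le m\le N .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
No smallness of $T$ is required. For bounded $K$, (H1) implies that (H2) holds for some $T>0$. It holds for every $T$ if in addition $\nabla K\in L^1+L^\infty$.
\end{remark}

For Lipschitz kernels the mean-field limit goes back to \cite{BH,Dob}. Jabin and Wang \cite{JW} reached all bounded kernels by bounding the relative entropy of $F_N$ uniformly in $N$, which gives the rate $(m/N)^{1/2}$. Lacker \cite{La} showed that the true rate is $m/N$ in the presence of a fixed amount of noise. Without noise, Duerinckx \cite{Du} obtained the order $N^{-1}$ in weak norms for smooth kernels.

The closest result is that of Khoury and Jabin \cite{KJ}. For fixed $m$ and on a short time interval, they prove in total variation the rate $N^{-1/2}$ when $K\in H^1\cap L^4$, and the rate $N^{-1}$ when $K\in W^{1,\infty}\cap H^2$. Theorem~\ref{main} gives the optimal rate for the first class and removes every derivative from the second. It also covers the whole interval $[0,T]$, a question raised in \cite{KJ}, and identifies the dependence on $m$. More singular forces are accessible to the duality method of \cite{BDJ}; see \cite{DJ} for 2D Coulomb forces and \cite{NN} for sub-Coulomb forces in 3D with vanishing noise. These last two works give no rate for the marginals.

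We next turn to correlations. As in \cite{KJ}, the direct cumulants are defined by
\[
F_N=f^{\otimes N}\sum_{S\subset\{1,\dots,N\}}\kappa_{N,|S|}(z_S),\qquad \int\kappa_{N,n}(z_1,\dots,z_n)f(z_j)\,dz_j=0\quad(1\le j\le n).
\]

\begin{theorem}\label{cumulants}
Assume (H1), (H2) and $K\in L^\infty$. Let $F_N$ be an admissible solution whose initial datum is a symmetric probability density with $\sup_N\int F_N(0)^2/(f^0)^{\otimes N}<\infty$. Then there is $C$, independent of $n$ and $N$, such that
\[
\sup_{0\le t\le T}\int_{\cD^n}|\kappa_{N,n}|\,f^{\otimes n}\le C^n\binom Nn^{-1/2},\qquad 1\le n\le N .
\]
\end{theorem}

In \cite{KJ}, the bound $\kappa_{N,n}=O(N^{-n/2})$ for $n\ge2$ requires $K\in W^{n-1,\infty}\cap H^n$ and a stronger condition on $F_N(0)$, and it holds on a time interval depending on $n$. Other correlation estimates for rough kernels \cite{HR,DJ25} use non-vanishing noise.

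The main difficulty in Theorem~\ref{main} is the first marginal. Its equation contains a velocity derivative of $\kappa_{N,2}$, so the bound $\kappa_{N,2}=O(N^{-1})$ only leads to a weak norm. We use the backward Liouville equation, as in \cite{BDJ,KJ}, but no hierarchy. Galilean invariance first reduces the problem to test functions that are smooth at scale $N^{-1/2}$. We then approximate $F_N/f^{\otimes N}$ by the exponential of a pair statistic. We approximate the backward evolution of the test function by shifting each particle in the fluctuating field of the others. For bounded $K$ each approximation has relative accuracy $N^{-1/4}$ only. However, the residual of the first is almost orthogonal to the second, so the two errors multiply.

The exponential ansatz is suggested by the fluctuation theory of \cite{Sz} and by the Bogoliubov approximation for bosons \cite{LNS}. The gain of half a derivative is velocity averaging \cite{GLPS}. It was used for mean-field limits in \cite{DJ}, and a $TT^*$ estimate on the time-integrated pair interaction appears in \cite{NN}.

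We ask more smoothness of $f^0$ than \cite{JW,KJ} do, and we treat admissible solutions rather than all weak duality solutions. We do not settle whether \eqref{rate} holds for unbounded kernels with no derivative.

\section{Lagrangian Variables and Mean-Field Reformulation}

By Appendix~\ref{app}, we may assume that $K$ is smooth with bounded derivatives. Constants may then depend only on $T$, on $f^0$, on the norms of $K*f$ in $L^\infty(0,T;W^{j,\infty})$, and on $\|K\|_{L^\infty}$. In Section~\ref{unbounded} the last norm is replaced by $\|K\|_{H^1\cap L^4}$. We may also assume that $N$ is large. Set
\[
h=(N-1)^{-1/2},\qquad \mu=f^0 .
\]
The symbols $\E$, $\Pp$ and $\|\cdot\|_p$ refer to independent variables $y_1,y_2,\dots$ of law $\mu$.

The constant implicit in $\lesssim$ \emph{may grow polynomially in the points of $\cD$ that are left free}. A function $u$ is \emph{tempered} if $|u|\lesssim1$, and \emph{tempered Lipschitz} if $|u|+|\nabla u|\lesssim1$. For a random variable, $W=O(\epsilon)$ means that $\|W\|_p\lesssim\epsilon$ for every finite $p$. If $W(y)=O(\epsilon)$, then $\int W\,d\mu=O(\epsilon)$, and also $W(y_i)=O(\epsilon)$ when $W$ does not involve $y_i$. Estimates are uniform in time unless otherwise stated.

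\subsection{Statistics and Their Evolution}

Let $Pu=u-\int u\,d\mu$, and let $P_j$ be this operator in the $j$-th variable. For a kernel $w$ of $n$ variables, set
\[
U_n(w)=h^n\sum_{i_1,\dots,i_n\text{ distinct}}(P_1\cdots P_nw)(y_{i_1},\dots,y_{i_n}),\qquad U_0(w)=w .
\]
We write $\hat u=U_1(u)$. For a kernel of two variables, $\hat w(y)=U_1(w(y,\cdot))$, $w^T(y,y')=w(y',y)$ and $w_\Delta(y)=w(y,y)$. A superscript $(i)$, or $(S)$, means that the label $i$, or the labels in $S$, are deleted from all sums, with $h$ unchanged. Rosenthal's inequality for degenerate $U$-statistics (\cite[Section 2]{GLZ}, with decoupling \cite{dPG}) gives
\begin{equation}\label{ros}
\|U_n(w)\|_p\le C_{n,p}\big(\|w\|_2+h^{1-2/p}\|w\|_p\big),\qquad p\ge2,
\end{equation}
and the same holds with labels deleted.

Let $Z_s=(X_s,\dot X_s)$ be the characteristic flow of \eqref{vlasov}. It preserves volume, $f(s)\circ Z_s=\mu$, and all derivatives of $Z_s^{\pm1}$ are bounded. With $J_s=(\nabla_vZ_s^{-1})\circ Z_s$, the velocity gradient at time $s$ becomes $D=J_s^T\nabla$. Define
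\begin{gather*}
k_s(y,y')=K(X_s(y)-X_s(y'))-(K*f)(s,X_s(y)),\qquad b_s=J_s(y)k_s,\\
a_s=D\log\mu,\qquad V_s=a_s(y)\cdot k_s=b_s\cdot\nabla\log\mu(y).
\end{gather*}
The kernels $k$ and $b$ are centered in $y'$, and $\operatorname{div}_yb=0$. Hence $V$ is centered in both variables.

The variables $y_i=Z_s^{-1}(z_i)$ follow a volume-preserving flow $Y_{s\to\sigma}$, and the derivative along this flow is
\[
\cL=\partial_s+h\sum_i\hat b^{(i)}(y_i)\cdot\nabla_{y_i}.
\]
Let $R_s$ be $F_N(s)/f(s)^{\otimes N}$ written in these variables, and let $\mathcal U=U_2(V)$. Then
\begin{equation}\label{basic}
\cL R=-\mathcal UR,\qquad \frac d{ds}\E[RW]=\E[R\,\cL W],\qquad \frac d{ds}\E W=\E[(\cL+\mathcal U)W].
\end{equation}
The linearized interaction is the operator
\[
M_su(y')=\int k_s(y,y')\cdot Du(y)\,d\mu(y)=-\int V_s(y,y')u(y)\,d\mu(y),
\]
and separating the mean in $y$ gives
\begin{equation}\label{linear}
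\cL\hat u=U_1\big((\partial_s+M)u\big)+h\,U_2\big(k(y,y')\cdot Du(y)\big).
\end{equation}
The operator $M$ is bounded on $L^2(\mu)$, kills constants and produces centered functions. It maps tempered functions to bounded ones. It maps tempered Lipschitz functions to $W^{1,\infty}$, because a derivative of $K(x-x')$ in $x'$ can be removed by integrating by parts in $x$. Hence the operators $M_1,M_2$, acting on one variable of a kernel, are bounded for each norm $\sup(\langle y\rangle\langle y'\rangle)^{-j}(|w|+|\nabla w|)$, $j\geq0$.

\subsection{A Priori Estimates}

The next lemma combines the exponential estimate of \cite{JW} with a quasi-invariance argument in the manner of Cruzeiro \cite{Cr}.

\begin{lemma}\label{transfer}
There is $q<\infty$ such that $\E[W\circ Y_{s\to\sigma}]\le C\|W\|_q$ for all $W\ge0$ and $s,\sigma\in[0,T]$. Consequently, composition with the flow preserves bounds $O(\epsilon)$, and $\|R_s\|_{p_0}\le C\|R_0\|_2$ for some $p_0\in(1,2]$.
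\end{lemma}

\begin{proof}
The parts $i<j$ and $i>j$ of $\mathcal U$ have the same law. The variables $d_j=\sum_{i<j}V(y_i,y_j)$ are martingale differences. Since $|V(y,y')|\le C|\nabla\log\mu(y)|$, Bernstein's inequality given $y_j$ yields $\|d_j\|_p\le C(\sqrt{Np}+p)$. The martingale inequality $\|\sum d_j\|_p^2\le(p-1)\sum\|d_j\|_p^2$, see \cite{RX}, then gives $\|\mathcal U\|_p\le Cp$ for $2\le p\le N$. For $p\ge N$ the same bound follows from $|\mathcal U|\le C\sum_i|\nabla\log\mu(y_i)|$ and Bernstein's inequality. Thus $\E e^{2\tau|\mathcal U_s|}\le C$ for some $\tau\in(0,T]$.

Let $I\ni s$ be an interval of length $\tau$, and let $B=\int_I|\mathcal U_\sigma\circ Y_{s\to\sigma}|\,d\sigma$. Since $\cL\log\mu^{\otimes N}=\mathcal U$, a change of variables gives
\[
\E[e^{-B}\,W\circ Y_{s\to\sigma}]\le\E W,\qquad \sigma\in I,\quad W\ge0 .
\]
By Jensen's inequality, $e^{2B}\le\tau^{-1}\int_Ie^{2\tau|\mathcal U_\sigma|}\circ Y_{s\to\sigma}\,d\sigma$. Multiplying by $e^{-B}$, we get $\E e^B\le C$. The Cauchy--Schwarz inequality now gives $\E[W\circ Y_{s\to\sigma}]\le C\|W\|_2$ for $\sigma\in I$. Iterating proves the claim with $q=2^{\lceil T/\tau\rceil}$. Finally, $\E[R_sW]=\E[R_0\,W\circ Y_{0\to s}]\le C\|R_0\|_2\|W\|_{2q}$.
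\end{proof}

\begin{lemma}\label{static}
Let $R$ be a symmetric function of $y_1,\dots,y_N$, and let $1<p\le2$. Put $\kappa_n=P_1\cdots P_n\E[R\,|\,y_1,\dots,y_n]$. Then
\begin{gather*}
\|\kappa_n\|_p\le(p-1)^{-n/2}\binom Nn^{-1/2}\|R\|_p,\\
\big\|\E[R\,|\,y_1,\dots,y_m]-\E R\big\|_1\le2m\|\kappa_1\|_1+C_p\frac mN\|R\|_p .
\end{gather*}
\end{lemma}

\begin{proof}
By \cite{RX}, every conditional expectation $\E'$ satisfies $\|W\|_p^2\ge\|\E'W\|_p^2+(p-1)\|W-\E'W\|_p^2$. Let $\E_B$ integrate out the labels in $B$. For disjoint blocks $B_1,\dots,B_L$, iteration gives
\begin{equation}\label{blocks}
\sum_{S\subset\{1,\dots,L\}}(p-1)^{|S|}\Big\|\prod_{j\in S}(1-\E_{B_j})\,\E[R\,|\,y_{B_j},\,j\in S]\Big\|_p^2\le\|R\|_p^2 .
\end{equation}
Taking singletons proves the first bound.

The second bound is trivial if $m>N/2$. Otherwise we increase $m$ to the next power of two. Put $W_B=\E[R|y_B]-\E R$. For a dyadic block $B\subset\{1,\dots,m\}$ with halves $B',B''$, let
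\[
\Delta_B=W_B-W_{B'}-W_{B''}=(1-\E_{B'})(1-\E_{B''})\E[R|y_B].
\]
Applying \eqref{blocks} to $\lfloor2N/|B|\rfloor$ blocks of size $|B|/2$ gives $\|\Delta_B\|_p\le C_p\|R\|_p|B|/N$. The $\Delta_B$ with $|B|=2^l$ are independent and centered, so $\|\sum\Delta_B\|_p^p\le2\sum\|\Delta_B\|_p^p$ by \cite{vBE}. Therefore
\[
\Big\|W_{\{1,\dots,m\}}-\sum_{i\le m}\kappa_1(y_i)\Big\|_p\le C_p\|R\|_p\sum_{2\le2^l\le m}\Big(\frac m{2^l}\Big)^{1/p}\frac{2^l}N\le C_p\|R\|_p\frac mN.\qedhere
\]
\end{proof}

\section{Quantitative Estimates for Odd Observables}

In this section $R_0=1$ and $t\in[0,T]$ is fixed. Lemma~\ref{transfer} bounds the expectation below by a constant. Our goal is to gain a factor $h$.

\begin{theorem}\label{odd}
Let $\psi$ satisfy $\|\nabla^j\psi\|_{L^\infty}\le Ch^{-j}$ for $0\le j\le5$. Let $\ell_s$ be a finite family of centered, tempered Lipschitz solutions of $(\partial_s+M_s)\ell_s=0$, and let $Q$ be an even polynomial of bounded degree and coefficients. Then
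\[
\big|\E[R_t\,Q(\hat\ell_t)\,\hat\psi]\big|\le Ch .
\]
\end{theorem}

\subsection{Averaging Along the Mean-Field Flow}

Let $\chi_z$ be translates of a smooth function of small support, centered at the points $z$ of a lattice in $\cD$, with $\sum_z\chi_z^2=1$. Set $\|u\|_{\alpha,z}=\|\chi_zu\|_{H^\alpha}$, where $z$ counts as a free point. Since $\mu$ is a Schwartz function, there are rapidly decaying weights $c_z$ such that
\begin{equation}\label{pairing}
\Big|\int uw\,d\mu\Big|\le\sum_zc_z\|u\|_{1/2,z}\|w\|_{-1/2,z}.
\end{equation}
For a function $\theta$ on $\Omega$, lifted to $\mathbb R^d$, set $[\theta]_{\alpha,s,z}=\|\tilde\chi(\cdot-X_s(z))\theta\|_{H^\alpha}$. Here $\tilde\chi\in C_c^\infty$ equals $1$ on a large fixed ball, containing in particular all the sets $X_s(\operatorname{supp}\chi_z)-X_s(z)$. An \emph{amplitude} is a function $A_s(y)$ with $|\nabla_y^jA_s|\lesssim1$ for all $j\geq0$. Let $\rho_\delta$ be an even mollifier supported in the ball of radius $\delta$.

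\begin{lemma}\label{averaging}
Let $A,A'$ be amplitudes.
\begin{enumerate}
\item[(a)] For $-\frac32\le\alpha\le\frac12$,
\[
\Big\|\int_0^TA_s\,\theta_s\circ X_s\,ds\Big\|_{\alpha+\frac12,z}\lesssim\Big(\int_0^T[\theta_s]_{\alpha,s,z}^2\,ds\Big)^{1/2}.
\]
\item[(b)] If $\theta_s,\theta'_s$ are smooth and bounded by $1$, and $j\in\{0,1\}$, then
\[
s\longmapsto\int_0^s\!\!\int A_sA'_\sigma\,(\nabla^j\theta_s)\circ X_s\;\big(\nabla^{1-j}\theta'_\sigma*\rho_{h(s-\sigma)^2}\big)\circ X_\sigma\,d\mu\,d\sigma
\]
is bounded in $L^2(0,t)$. The same holds with $\int_s^t$ in place of $\int_0^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z$ and replace $X_s$ by $X_s-X_s(z)$. After inserting the cutoffs, we may take the amplitudes to be supported in $\operatorname{supp}\chi_z$ and use global Sobolev norms of $\theta,\theta'$. In (b), the factor $\mu$ makes the sum over $z$ converge.

\medskip\noindent\textbf{Step 1: Nearby times.}
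Let $B_{s,\sigma}=\int A_sA'_\sigma\,\theta_s(X_s)\theta'_\sigma(X_\sigma+c)\,dy$, where the vector $c$ may depend on $(s,\sigma)$. The mean velocity $u=(X_\sigma-X_s)/(\sigma-s)$ differs from $\dot X_s$ by at most $C_j|\sigma-s|$ in $C^j$. Hence there is $\tau_0>0$ such that, for $|\sigma-s|\le\tau_0$, the map $y\mapsto(X_s,u)$ is a change of variables with uniform bounds. This gives
\[
B_{s,\sigma}=\iint\tilde A(x,u)\,\theta_s(x)\,\theta'_\sigma(x+(\sigma-s)u+c)\,dx\,du,
\]
where $\tilde A$ is supported in a fixed ball and all its derivatives are $\lesssim1$. Taking Fourier transforms,
\[
|B_{s,\sigma}|\lesssim\iint\langle p+p'\rangle^{-d-3}\langle(\sigma-s)p'\rangle^{-2}|\mathcal F\theta_s(p)|\,|\mathcal F\theta'_\sigma(p')|\,dp\,dp'.
\]
We have $\int_{-T}^T\langle\tau p'\rangle^{-2}d\tau\le C\langle p'\rangle^{-1}\le C\langle p+p'\rangle\langle p\rangle^\alpha\langle p'\rangle^{-1-\alpha}$ for $-1\le\alpha\le0$. Young's inequality, in time and then in frequency, yields
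\begin{equation}\label{near}
\iint_{|s-\sigma|\le\tau_0}|B_{s,\sigma}|\,ds\,d\sigma\lesssim\|\theta\|_{L^2H^\alpha}\|\theta'\|_{L^2H^{-1-\alpha}},\qquad-1\le\alpha\le0 .
\end{equation}

\noindent\textbf{Step 2: Proof of (a).}
Cut $[0,T]$ into equal intervals of length at most $\tau_0/2$. Expanding the square on each of them and using \eqref{near} proves the case $\alpha=-\frac12$. Differentiating once in $y$ reduces $\alpha=\frac12$ to this case. For $\alpha=-\frac32$, write $\theta=\theta^0+\operatorname{div}\theta^1$ with $\theta^0,\theta^1\in H^{-1/2}$, and use
\[
(\partial_{x_l}\theta^1)\circ X_s=\big((\partial_{x_l}Z_s^{-1})\circ Z_s\big)\cdot\nabla_y(\theta^1\circ X_s)
\]
to move the derivative outside the time integral. The other cases follow by interpolation.

\medskip\noindent\textbf{Step 3: Proof of (b).}
Test against $\lambda$ in the unit ball of $L^2(0,t)$. Pairs of equal or adjacent intervals are handled by \eqref{near} with $\alpha=-j$, since a mollification is an average of translations.

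For non-adjacent intervals $I\ni s$ and $I'\ni\sigma$, the ordering of the times plays no role. Put
\[
w_s=\int_{I'}A'_\sigma\,\big(\nabla^{1-j}\theta'_\sigma*\rho_{h(s-\sigma)^2}\big)\circ X_\sigma\,d\sigma .
\]
Here $\|\partial_s\rho_{h(s-\sigma)^2}\|_{L^1}\le C/|s-\sigma|\le C$, so (a) bounds both $w_s$ and $\partial_sw_s$ in $H^{j-1/2}$. It also bounds $\int_{I''}\lambda_sA_s(\nabla^j\theta_s)\circ X_s\,ds$ in $H^{1/2-j}$ for every interval $I''\subset I$. An integration by parts in $s$ concludes the proof.
\end{proof}

\subsection{Two-Particle Correctors}

We call a kernel $w(y,y')$ \emph{regular} if it is tempered and if, with either variable frozen, $\|w\|_{1/2,z}\lesssim1$ in the other. We call it \emph{oscillating} if, with either variable frozen, it satisfies in the other
\[
\|w\|_{-1/2,z}\lesssim h,\qquad\|w\|_2\lesssim h^{1/2},\qquad\|w\|_p\lesssim1\quad(p<\infty).
\]
Both properties are preserved by $P_1$ and $P_2$. By \eqref{ros}, statistics of oscillating kernels are $O(h^{1/2})$.

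\begin{proposition}\label{correctors}
For $0\le s\le t$ there are regular kernels $g_s$ and $\eta_s$, with $g$ symmetric and centered, $\eta$ valued in $\mathbb R^{2d}$ and centered in $y'$, and $g_0=0$, $\eta_t=0$, such that:
\begin{enumerate}
\item[(a)] the kernels $hD_ig$, $hD_i\eta$ $(i=1,2)$ are oscillating, and so are
\[
\zeta^g:=(\partial_s+M_1+M_2)g+V+V^T,\qquad\zeta^\eta:=(\partial_s+M_2)\eta+b;
\]
\item[(b)] the functions $\beta_s(y):=\int k_s(y,y')\cdot D_1g_s(y,y')\,d\mu(y')$ and $H_s:=M_2\eta_s$ satisfy
\[
\int_0^t\big(|\beta_s(y)|^2+|\nabla H_s(y,y')|^2\big)ds\lesssim1;
\]
\item[(c)] as an operator on $L^2(\mu)$, $\mathrm{Id}-g_s\ge c_0$ for some $c_0\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In a time $\tau$, force fluctuations displace a particle by about $h\tau^2$. We mollify at this scale and set
\begin{gather*}
K_{s,\sigma}(y,y')=(K*\rho_{h(s-\sigma)^2})(X_\sigma(y)-X_\sigma(y')),\qquad
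\bar\eta_s=P_2\int_s^tJ_\sigma(y)K_{s,\sigma}(y,y')\,d\sigma,\\
\bar g_s=-P_1P_2\int_0^s\big(a_\sigma(y)\cdot K_{s,\sigma}(y,y')+a_\sigma(y')\cdot K_{s,\sigma}(y',y)\big)d\sigma .
\end{gather*}
These kernels are regular by Lemma~\ref{averaging}(a) with $\alpha=0$.

Fix $s$ and write $\tau=|s-\sigma|$. Since $DX_s=0$, the function $DX_\sigma/\tau$ is an amplitude. Moreover, $\partial_\delta\rho_\delta=-\operatorname{div}((x\rho)_\delta)$. Consider the kernels $hD_i\bar g$, $hD_i\bar\eta$, $\partial_s\bar g+V+V^T$ and $\partial_s\bar\eta+b$. Up to centering, transposition and terms that are pointwise $\lesssim h$, each is a sum of integrals
\[
\int A_\sigma(y)A'_\sigma(y')\,\theta_\sigma(X_\sigma(y)-X_\sigma(y'))\,d\sigma,\qquad\theta_\sigma=h\tau\,\nabla(K*\tilde\rho_{h\tau^2}),\quad\tilde\rho\in C_c^\infty .
\]
On any fixed ball, $\theta_\sigma$ has size $h\tau$ in $H^{-1}$ and $1/\tau$ in $L^\infty$, hence size $h^{1/2}$ in $H^{-1/2}$. Lemma~\ref{averaging}(a) with $\alpha=-1$ gives the bound $h$ in $\|\cdot\|_{-1/2,z}$. The part $\tau\sim2^{-l}$ of the integral is pointwise $\lesssim1$. By the case $\alpha=-\frac12$, it is $\lesssim(h2^{-l})^{1/2}$ in $\|\cdot\|_{0,z}$. Its $L^p(\mu)$ norm is therefore $\lesssim(h2^{-l})^{1/p}$ for $p\ge2$. Summing over $l$ shows that all these kernels are oscillating.

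Next freeze $y$ and $y'$ in $\nabla M_2\bar g$, $\nabla M_2\bar\eta$ and $\int k\cdot D_1\bar g\,d\mu(y')$, using the formula for $M$ in terms of $V$. Terms in which the derivative falls on an amplitude are tempered. The others have the form in Lemma~\ref{averaging}(b), possibly averaged over a frozen point; note that $DX_\sigma=J_s^T\nabla X_\sigma$ splits into a function of $s$ and a function of $\sigma$. So these three quantities are $\lesssim1$ in $L^2(0,t)$. In particular, time integrals of $M_2\bar g$, $M_1\bar g$ and $M_2\bar\eta$ are tempered Lipschitz.

We now define $g$ and $\eta$ by
\[
g_s=\bar g_s-\int_0^s(M_1+M_2)g_\sigma\,d\sigma,\qquad\eta_s=\bar\eta_s+\int_s^tM_2\eta_\sigma\,d\sigma .
\]
By Gr\"onwall's lemma, $g-\bar g$ and $\eta-\bar\eta$ are tempered Lipschitz. This proves (a) and (b).

As operators, $M=-V^T$, so $B=\mathrm{Id}-g$ solves $\dot B=-MB-BM^*-\zeta^g$. If $\dot{\mathcal T}=-M\mathcal T$ and $\mathcal T_0=\mathrm{Id}$, then $\|B-\mathcal T\mathcal T^*\|_{\rm op}\le C\sup_s\|\zeta^g_s\|_2\to0$. Since $\mathcal T^{-1}$ is bounded, (c) follows.
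\end{proof}

\subsection{Approximation of the Density}

Let $\omega=M_1g$, which is tempered, and define
\[
G_s=\tfrac12U_2(g_s)-\int_0^s\!\!\int(\omega_\sigma)_\Delta\,d\mu\,d\sigma,\qquad r=\cL G+\mathcal U .
\]
Put $w_3(y_1,y_2,y_3)=k(y_1,y_3)\cdot D_1g(y_1,y_2)$ and $w_2(y,y')=w_3(y,y',y')$. The transport part of $\cL G$ is $h^4\sum_i\sum_{j,l\ne i}w_3(y_i,y_j,y_l)$. The terms with $j\ne l$ add up to $hU_3(w_3)+(1-h^2)U_2(\omega)$. Those with $j=l$ add up to $h^2U_2(w_2)+hU_1(\beta+\omega_\Delta)+(1+h^2)\int\omega_\Delta\,d\mu$. Thus
\begin{equation}\label{rexact}
r=\tfrac12U_2(\zeta^g)+U_3(hw_3)+hU_1(\beta+\omega_\Delta)+h^2U_2(w_2-\omega)+h^2\!\int\omega_\Delta\,d\mu .
\end{equation}
Since $h|\beta|\lesssim h^{1/2}$, Proposition~\ref{correctors} and \eqref{ros} with $p\ge4$ give
\begin{equation}\label{rsize}
r=O(h^{1/2}),\qquad r_s=\tfrac12U_2(\zeta^g)+U_3(hw_3)+O(h\lambda_s),
\end{equation}
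where $\lambda_s=1+\|\beta_s\|_2$ is bounded in $L^2(0,t)$. The error $\cE=G-\log R$ solves $\cL\cE=r$ with $\cE_0=0$. Hence $\cE=O(h^{1/2})$ by Lemma~\ref{transfer}.

As $e^G$ need not have bounded expectation, we truncate the exponential. Let $p_1=\sqrt{p_0}$, $\Lambda=2/(p_1-1)$ and
\[
\Theta(x)=\frac{e^x}{1+N^{-\Lambda}e^x}.
\]
Then $\Theta\le N^\Lambda$, $|\Theta^{(j)}|\le C_j\Theta$ and $\Theta(x+u)\le e^{|u|}\Theta(x)$. Also,
\begin{equation}\label{theta}
0\le\Theta-\Theta'=N^{-\Lambda}\Theta^2\le N^{-2}\Theta^{p_1},\qquad0\le R-\Theta(\log R)\le N^{-2}R^{p_1}.
\end{equation}
Call an event \emph{negligible} if its probability is $\lesssim N^{-j}$ for every $j$. A variable that is $O(h^{1/2})$ exceeds $1$ only on a negligible event. It follows that
\begin{gather}
\|\Theta(G')\|_{p_0}\le C\quad\text{whenever }G'=G+O(h),\label{weight}\\
|R-\Theta(G)|\le3\min(R,\Theta(G))\,|\cE|+\mathcal N,\qquad\|\mathcal N\|_{p_1}\le CN^{-2}.\label{approx}
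\end{gather}

\begin{lemma}\label{parity}
If $n$ is odd and $u_1,\dots,u_n$ are tempered, then $|\E[\Theta(G)\hat u_1\cdots\hat u_n]|\le Ch$.
\end{lemma}

\begin{proof}
We argue as in Stein's method, with the $u_j$ centered. The function $u=(\mathrm{Id}-g)^{-1}u_1=u_1+gu$ is tempered and centered. With $\Pi=\hat u_2\cdots\hat u_n$, exchangeability gives
\[
\E[\Theta(G)\Pi\hat u]=hN\,\E\big[\big(\Theta(G)\Pi-\Theta(G^{(1)})\Pi^{(1)}\big)u(y_1)\big].
\]
We have $G-G^{(1)}=h\hat g^{(1)}(y_1)$ and $\hat u_j-\hat u_j^{(1)}=hu_j(y_1)$. Expand to first order, integrate in $y_1$, and then restore the label $1$. By \eqref{weight}, the result is
\[
\E[\Theta(G)\Pi\hat u]=\E[\Theta'(G)\Pi\,\widehat{gu}]+\sum_{j\ge2}\Big(\int uu_j\,d\mu\Big)\E\Big[\Theta(G)\prod_{l\ne1,j}\hat u_l\Big]+O(h).
\]
By \eqref{theta} we may replace $\Theta'$ by $\Theta$. Since $u-gu=u_1$, the lemma follows by induction on odd $n$, the sum being empty for $n=1$.
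\end{proof}

\subsection{Approximation of the Observable}

For a random function $u(y)$ built from the statistics above, define
\[
\cS(u)=h\sum_i\Big(u^{(i)}(y_i)-\int u^{(i)}d\mu\Big).
\]
This is a discrete analogue of the Skorokhod integral. The approximate backward solution is
\[
\Psi_s=\cS(\xi_s)+\hat\gamma_s,\qquad\xi_s(y)=\psi(y+h\hat\eta_s(y)),\qquad\gamma_s(y')=-\int\psi(y)\,\eta_s(y,y')\cdot\nabla\mu(y)\,dy .
\]
It satisfies $\Psi_t=\hat\psi$. We also write $\xi'(y)=(h\nabla\psi)(y+h\hat\eta(y))$. Note that $\Psi=\cS(\Gamma_0(\cdot,\hat\eta))$, where $\Gamma_0(y,e)=\psi(y+he)+\gamma(y)$ is tempered in $y$ and has bounded $e$-derivatives of orders $1$ to $5$.

\begin{lemma}\label{skorokhod}
Let $|\Gamma(y,e)|+|\nabla_e\Gamma(y,e)|\lesssim1$ uniformly in $e$. Let $w_y$ be kernels of $n\le2$ variables with $\|w_y\|_2\lesssim\epsilon$ and $\|w_y\|_p\lesssim\epsilon h^{-1/2}$ for all $p<\infty$. Then $u(y)=\Gamma(y,\hat\eta(y))U_n(w_y)$ satisfies
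\[
\E[\Theta(G)\cS(u)^2]\le C\epsilon^2 .
\]
In particular, $\E[\Theta(G)\Psi^2]\le C$.
\end{lemma}

\begin{proof}
By \eqref{ros}, $U_n(w_y)=O(\epsilon)$. Let $W=\Theta(G)^{1/2}$. By \eqref{weight}, $\|W-W^{(i)}\|_{2p_1}\le Ch$, so $\|W\cS(u)-\cS(Wu)\|_2\le C\epsilon$.

Put $\tilde u=Wu$ and expand $\E\cS(\tilde u)^2$. In the term with labels $i\ne j$, centering allows us to subtract $\tilde u^{(ij)}$ from both $\tilde u^{(i)}$ and $\tilde u^{(j)}$. Hence
\[
\E\cS(\tilde u)^2\le2\int\big(\E|\tilde u^{(1)}(y)|^2+N\,\E|\tilde u^{(1)}(y)-\tilde u^{(12)}(y)|^2\big)d\mu(y).
\]
The first term is at most $C\epsilon^2$. With $B=W\Gamma(y,\hat\eta(y))$, write
\[
\tilde u^{(1)}-\tilde u^{(12)}=(B^{(1)}-B^{(12)})U_n^{(1)}+B^{(12)}(U_n^{(1)}-U_n^{(12)}).
\]
The first product is $\lesssim h\epsilon$ in $L^2$, since $\|B^{(1)}-B^{(12)}\|_{2p_1}\lesssim h$. The difference $U_n^{(1)}-U_n^{(12)}$ is $h$ times a sum of $n$ statistics of order $n-1$, in which one argument of the kernel equals $y_2$. By Minkowski's inequality and \eqref{ros}, its norm in $L^2(d\mu(y_2))$ is $O(h\epsilon)$. As $B^{(12)}$ does not depend on $y_2$, the second product is also $\lesssim h\epsilon$ in $L^2$.
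\end{proof}

\begin{lemma}\label{residual}
We have $\cL\Psi=\mathcal R-I+I'$, where $\mathcal R=O(h^{-1})$, $\E[\Theta(G)\mathcal R^2]\le Ch$, and
\[
I=\int(\xi-\psi)\hat V\,d\mu,\qquad I'=\int\xi'\cdot H_\Delta\,d\mu .
\]
Moreover, $\int_0^t(|I_s|+|I'_s|)\circ Y_{0\to s}\,ds=O(h^{1/2})$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The decomposition.}
Let $q_y(y',y'')=k(y',y'')\cdot hD_2\eta(y,y')$. It satisfies $\|q_y(\cdot,y'')\|_2\lesssim h^{1/2}$ and $\|q_y(\cdot,y'')\|_p\lesssim1$, and its mean in $y'$ is $hH(y,y'')$. For frozen $y$, \eqref{linear} gives
\begin{equation}\label{Leta}
\cL\hat\eta(y)=-\hat b(y)+\hat\zeta^\eta(y)+U_2(q_y)=-\hat b(y)+O(h^{1/2}).
\end{equation}
When the label $i$ is deleted, particle $i$ still acts on the others. Separating its contribution,
\[
\cL\hat\eta^{(i)}(y)=\big(-\hat b+\hat\zeta^\eta+U_2(q_y)-h^2\hat H\big)^{(i)}(y)+h\tilde H^{(i)}(y,y_i),
\]
where $\tilde H(y,y')=H(y,y')+U_1(q_y(\cdot,y'))=H(y,y')+O(h^{1/2})$. By the chain rule,
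\begin{equation}\label{chain}
h\,\hat b\cdot\nabla\xi=\xi'\cdot\big(\hat b+\hat k\cdot\widehat{hD_1\eta}\big).
\end{equation}
The terms $\hat b$ therefore cancel:
\[
(\cL+h\hat b^{(i)}\cdot\nabla_y)\xi^{(i)}(y)=\xi'^{(i)}(y)\cdot\big(\tilde r^{(i)}(y)+h\tilde H^{(i)}(y,y_i)\big),
\]
with $\tilde r=\hat\zeta^\eta+U_2(q_y)-h^2\hat H+\hat k\cdot\widehat{hD_1\eta}$. At $y=y_i$, the left side is $\cL[\xi^{(i)}(y_i)]$. Its integral against $\mu$ is $\cL\int\xi^{(i)}d\mu-h\int\xi^{(i)}\hat V^{(i)}d\mu$. Consequently,
\begin{align*}
\cL\cS(\xi)={}&\cS(\xi'\cdot\tilde r)-h^2\sum_i\int\xi^{(i)}\hat V^{(i)}d\mu\\
&+h^2\sum_i\xi'^{(i)}(y_i)\cdot\tilde H^{(i)}(y_i,y_i)-h^2\sum_i\int\xi'^{(i)}(y)\cdot\tilde H^{(i)}(y,y_i)\,d\mu(y).
\end{align*}
Replacing $\tilde H$ by $H$ costs $O(h^{1/2})$. Restoring the label $i$ inside an integral costs $O(h)$. Up to these errors, the three sums become $\int\xi\hat V\,d\mu$, then $h\cS(\xi'\cdot H_\Delta)+I'$, and finally $h\int\xi'\cdot\hat H\,d\mu=O(h)$. By \eqref{Leta}, $\cL\hat\gamma=\int\psi\hat V\,d\mu+O(h^{1/2})$. The decomposition thus holds with
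\[
\mathcal R=\cS\big(\xi'\cdot(\tilde r+hH_\Delta)\big)+O(h^{1/2}).
\]
For centered $u,w$ we have $\hat u\hat w=U_2(u\otimes w)+hU_1(uw)+h^2N\int uw\,d\mu$. So $\tilde r+hH_\Delta$ is a sum of statistics as in Lemma~\ref{skorokhod}, with $\epsilon=h^{1/2}$. This gives the weighted bound on $\mathcal R$. The bound $O(h^{-1})$ follows from the triangle inequality.

\medskip\noindent\textbf{Step 2: The integral terms.}
We evaluate all quantities at time $s$ on the trajectory $Y_{0\to s}$. By Lemma~\ref{transfer} they keep their order. By \eqref{Leta} and \eqref{chain},
\[
\dot\xi_s(y)=-\xi'\cdot\hat b+O(h^{1/2})=-h\operatorname{div}(\xi\hat b)+O(h^{1/2}).
\]
The function $h\operatorname{div}(\xi\hat b)$ is $O(1)$ in $\|\cdot\|_{0,z}$ and $O(h)$ in $\|\cdot\|_{-1,z}$. By interpolation,
\begin{equation}\label{xidot}
\|\dot\xi_s\|_{-1/2,z}=O(h^{1/2}).
\end{equation}
The same argument applies to $\xi'$, with $h\nabla\psi$ in place of $\psi$. Interpolation also gives $\|\xi'_t\|_{-1/2,z}=\|h\nabla\psi\|_{-1/2,z}\lesssim h^{1/2}$, so $\|\xi'_s\|_{-1/2,z}=O(h^{1/2})$ for all $s$. Proposition~\ref{correctors}(b) gives $\int_0^t\|H_\Delta\|_{1,z}\,ds\lesssim1$. The claim for $I'$ now follows from \eqref{pairing}.

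Since $\xi_t=\psi$, we have
\[
\int_0^t|I_s|\,ds=-\int_0^t\!\!\int\dot\xi_\sigma\Big(\int_0^\sigma\operatorname{sgn}(I_s)\hat V_s\,ds\Big)d\mu\,d\sigma .
\]
Here $\hat V_s=a_s\cdot\theta_s\circ X_s$, where $\theta_s(x)=U_1(K(x-X_s(\cdot)))$ is $O(1)$ uniformly in $x$. Applying Lemma~\ref{averaging}(a) with $\alpha=0$ to each trajectory, we see that the inner integral is $O(1)$ in $\|\cdot\|_{1/2,z}$. We conclude by \eqref{pairing} and \eqref{xidot}.
\end{proof}

The residual $r$ has size $h^{1/2}$, but its correlation with the observable is smaller.

\begin{lemma}\label{orthogonal}
For $0\le s\le t$, we have $|\E[\Theta'(G)\,Q(\hat\ell)\,\Psi\,r]|\le Ch\lambda_s$.
\end{lemma}

\begin{proof}
By \eqref{rsize} and Lemma~\ref{skorokhod}, we may replace $r$ by $U_n(w)$, with $(n,w)=(2,\zeta^g)$ or $(3,hw_3)$. In both cases $\|w\|_p\le C_p$ and, with the other variables frozen,
\begin{equation}\label{twovariables}
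\|w\|_{-1/2,z}\lesssim h\quad\text{as a function of $y_1$, and also as a function of $y_2$.}
\end{equation}
Only the case of $y_1$ for $n=3$ is not contained in Proposition~\ref{correctors}(a). There $w_3=b(\cdot,y_3)\cdot\nabla g(\cdot,y_2)$, with $b$ bounded and divergence-free. The operator $b\cdot\nabla$ maps $H^1$ to $L^2$ and $L^2$ to $H^{-1}$, hence $H^{1/2}$ to $H^{-1/2}$. Since $g$ is regular, \eqref{twovariables} follows. Centering preserves these bounds, so we assume that $w$ is centered in each variable.

Let $\Xi(y)=\Gamma_0(y,\hat\eta(y))$. By exchangeability, the expectation is a linear combination of
\[
E_i=\E\big[\Theta'(G)Q(\hat\ell)\,(P\Xi^{(i)})(y_i)\,w(y_1,\dots,y_n)\big],\qquad1\le i\le n+1 .
\]
The coefficient of $E_i$ is at most $Ch^{-\nu}$, where $\nu=n-1$ if $i\le n$, and $\nu=n+1$ if $i=n+1$. We must show that $|E_i|\le Ch^{\nu+1}$.

Let $S=\{1,\dots,n\}\cup\{i\}$. The quantities $G$, $\hat\ell$ and $\hat\eta^{(i)}(y)$ are the values at $\epsilon=h$ of
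\begin{gather*}
G^{(S)}+\epsilon\sum_{j\in S}\hat g^{(S)}(y_j)+\epsilon^2\sum_{j<l\in S}g(y_j,y_l),\\
\hat\ell^{(S)}+\epsilon\sum_{j\in S}\ell(y_j),\qquad\hat\eta^{(S)}(y)+\epsilon\sum_{j\in S\setminus\{i\}}\eta(y,y_j).
\end{gather*}
Expand $E_i$ in $\epsilon$ to order $\nu$. Since $\nu+1\le5$, the remainder is at most $Ch^{\nu+1}$ by \eqref{weight}.

In each Taylor term, the power of $\epsilon$ equals the number of occurrences of the variables $y_j$, $j\in S$, in the factors displayed above. We do not count the argument $y$, which is later set to $y_i$ or integrated. Since $w$ is centered, the term vanishes unless every $y_j$ with $j\le n$, $j\ne i$, occurs. If $i=n+1$, then $y_i$ must occur too, because of the centering in $P\Xi^{(i)}$. So only terms of order $\nu$ survive, and in them each of these variables occurs exactly once.

Choose $j\in\{1,2\}\setminus\{i\}$. Apart from $w$, the only factor depending on $y_j$ is one of $\ell(y_j)$, $g(y_j,y_l)$, $\eta(y,y_j)$ and $\hat g^{(S)}(y_j)$. In the first three cases, the integral in $y_j$ is $\lesssim h$ by \eqref{pairing} and \eqref{twovariables}. In the last case it is a linear statistic whose kernel is $\lesssim h$ for the same reason. By H\"older's inequality and \eqref{weight}, each surviving term is at most $Ch^{\nu+1}$.
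\end{proof}

\subsection{Proof of Theorem~\ref{odd}}

\begin{proof}
Let $\Phi_s=Q(\hat\ell_s)\Psi_s$, and abbreviate $\Theta=\Theta(G)$. By \eqref{basic},
\[
\frac d{ds}\E[(R-\Theta)\Phi]=\E[(R-\Theta)\cL\Phi]-\E[\Theta'r\Phi]-\E[(\Theta-\Theta')\,\mathcal U\Phi].
\]
Both $\Phi$ and $\cL\Phi$ are $O(h^{-1})$. The last term is thus at most $Ch$ by \eqref{theta}, and so is the value of $\E[(R-\Theta)\Phi]$ at $s=0$. The middle term has time integral at most $Ch$ by Lemma~\ref{orthogonal}.

For the first term we use \eqref{approx}, in which $\mathcal N$ again contributes at most $Ch$. By \eqref{linear}, $\cL\hat\ell=O(h)$, so
\[
\cL\Phi=O(h)\Psi+Q(\hat\ell)(\mathcal R-I+I').
\]
For the terms with $\Psi$ and $\mathcal R$, we apply the Cauchy--Schwarz inequality with weight $\Theta$. Since $\cE=O(h^{1/2})$, Lemmas~\ref{skorokhod} and~\ref{residual} bound them by $Ch$. For $I$ and $I'$ we use the weight $R$, which amounts to following trajectories. Along them, $\sup_s|\cE_s|\le\int_0^t|r_s|\,ds=O(h^{1/2})$ and $\sup_s|\hat\ell_s|=O(1)$. Lemma~\ref{residual} then gives
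\[
\int_0^t\E\big[R\,|\cE|\,|Q(\hat\ell)|\,(|I|+|I'|)\big]ds\le Ch .
\]
We have shown that $|\E[(R_t-\Theta(G_t))Q(\hat\ell_t)\hat\psi]|\le Ch$. As $Q$ is even, Lemma~\ref{parity} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Bounded Kernels}

Let $\phi\in C_c^\infty(\cD)$ with $|\phi|\le1$, and let $\psi_0=(1-h^2\Delta)^{-3}\phi$. The kernel of $(1-\Delta)^{-3}$ belongs to $W^{5,1}$, so $\psi=\psi_0\circ Z_t$ satisfies the assumption of Theorem~\ref{odd}.

Let $e=(e_x,e_v)$ run over the canonical basis of $\mathbb R^{2d}$, and put $\tilde e=(e_x-te_v,e_v)$. By Galilean invariance, translating all particles by a multiple of $e$ at time $t$ amounts to translating them by the same multiple of $\tilde e$ at time $0$. Moreover, $\sum_e(\sum_ie\cdot\nabla_{z_i})^2$ acts on $\sum_i\psi_0(z_i)$ as $\Delta$ acts on $\psi_0$. Integrating by parts, we obtain
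\[
\int\phi\,F_{N,1}(t)=\E\Big[\mathcal Q\;\Big(\frac1N\sum_i\psi(y_i)\Big)\circ Y_{0\to t}\Big],\qquad
\mathcal Q=\frac{\big(1-h^2\sum_e(\sum_i\tilde e\cdot\nabla_{y_i})^2\big)^3\mu^{\otimes N}}{\mu^{\otimes N}} .
\]
We have $\E\mathcal Q=1$. Since $f(t)$ is bounded in $W^{6,1}$, we also have $|\int(\phi-\psi_0)f(t)|\le Ch^2$. Therefore
\begin{equation}\label{galileo}
\Big|\int\phi\,(F_{N,1}-f)(t)\Big|\le h\,\big|\E[\mathcal Q\;\hat\psi\circ Y_{0\to t}]\big|+Ch^2 .
\end{equation}

The weight $\mathcal Q$ is a polynomial in the sums $h^j\sum_i\partial^j\log\mu(y_i)$, where $\partial^j$ stands for $j\geq1$ derivatives in directions $\tilde e$. Each monomial contains an even total number of derivatives. For $j=1$ these sums are the statistics $\hat\ell_0$ of the centered functions $\ell_0=(\tilde e\cdot\nabla\log\mu)_e$. For $j=2$ they are constants up to $O(h)$, and for $j\ge3$ they are $O(h)$. Thus $\mathcal Q=Q(\hat\ell_0)+O(h)$ with $Q$ an even polynomial.

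Let $\ell_s$ solve $(\partial_s+M)\ell=0$ with this initial value. It is centered and tempered Lipschitz. By \eqref{linear} and Lemma~\ref{transfer}, $\hat\ell_0=\hat\ell_t\circ Y_{0\to t}+O(h)$. The expectation in \eqref{galileo} is therefore $\E[R_tQ(\hat\ell_t)\hat\psi]+O(h)$, and Theorem~\ref{odd} gives
\[
\|F_{N,1}(t)-f(t)\|_{L^1}\le Ch^2 .
\]
Lemmas~\ref{transfer} and~\ref{static} now yield \eqref{rate}.\qed

\subsection{Kernels in $H^1\cap L^4$}\label{unbounded}

Lemma~\ref{transfer} is no longer available. On the other hand, the residual $r$ now has size $h$, and no backward approximation is needed. In this subsection, bounds on norms of kernels hold with any polynomial weight.

\medskip\noindent\textbf{Step 1: The corrector.}
Truncate the components of $K$ at height $1/h$ and convolve with $\rho_h$. The resulting kernel $K^\flat$ satisfies
\[
h^{-1}\|K-K^\flat\|_{L^2}+\|K^\flat\|_{H^1\cap L^4}+h\|\nabla K^\flat\|_{L^4}+h\|K^\flat\|_{L^\infty}\le C .
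\]
Let $V^\flat_s=a_s(y)\cdot P_2K^\flat(X_s(y)-X_s(y'))$ and $\bar g_s=-\int_0^s(V^\flat+V^{\flat T})\,d\sigma$. Define $g$ from $\bar g$ as in Proposition~\ref{correctors}. The mapping properties of $M$ remain valid, and $M_2\bar g$ is tempered Lipschitz by the Cauchy--Schwarz inequality. Hence $g-\bar g$ is tempered Lipschitz, and
\[
\|g(y,\cdot)\|_2+\|\nabla g(y,\cdot)\|_2+h\|\nabla g(y,\cdot)\|_4+h|g|\lesssim1,\qquad\|\zeta^g\|_2\le Ch .
\]
In particular, $\hat g(y)=O(1)$ by \eqref{ros}, and $\mathrm{Id}-g\ge c_0$ as before. Define $G$ and $r$ by the same formulas. We have $\|w_3\|_2+h\|w_2\|_2\le C$, while $\beta$ and $\omega$ are tempered. So \eqref{rexact} expresses $r$ as a sum of statistics $U_n(w)$ with $n\le3$ and $\|w\|_2\le Ch$.

\medskip\noindent\textbf{Step 2: Integrability of the weight.}
Fix a small $\epsilon>0$ and split $g=\sum_{j\le L}\alpha_ju_j\otimes u_j+g'$, where the $u_j$ are the orthonormal eigenfunctions with $|\alpha_j|>\epsilon$. Then $L\le C\epsilon^{-2}$, $\|g'\|_{\rm op}\le\epsilon$, and $u_j=gu_j/\alpha_j$ is tempered and centered. Outside a negligible event, $h^2\sum_iu_j(y_i)^2\le C$, and so
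\[
G\le\frac{1-c_0}2\sum_{j\le L}\hat u_j^2+\frac12|U_2(g')|+C .
\]
Cut off all variables at $|y|\le N^{\epsilon'}$ and recenter the kernels. Outside a negligible event, this changes the right side by at most $1$. For small $\epsilon'$, the polynomial weights are then at most $h^{-1/4}$.

For $0\le x\le\log^2N$, Bernstein's inequality on a finite net of the unit sphere of $\mathbb R^L$ gives $\Pp(\frac12\sum\hat u_j^2>x)\le Ce^{-(1-\epsilon)x}$. By \cite[Section 3]{GLZ} and decoupling, a bounded symmetric centered kernel satisfies, with a universal constant $C_*$,
\[
\Pp(|U_2(w)|>x)\le C_*\exp\Big(-\frac1{C_*}\min\Big\{\frac{x^2}{\|w\|_2^2},\,\frac x{\|w\|_{\rm op}},\,\Big(\frac x{h\sup_y\|w(y,\cdot)\|_2}\Big)^{\frac23},\,\Big(\frac x{h^2\|w\|_\infty}\Big)^{\frac12}\Big\}\Big).
\]
Hence $\Pp(|U_2(g')|>x)\le Ce^{-x/(C_*\epsilon)}$ in the same range. Taking $\epsilon$ small in terms of $c_0$, we find $c_1>0$ such that $\Pp(G>x)\le Ce^{-(1+c_1)x}$ for $x\le c_1\log^2N$, up to a negligible event.

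Choose $1<p_0<\min(2,1+c_1)$ and define $p_1,\Lambda,\Theta$ accordingly. Since $\Theta(G)\le\min(e^G,N^\Lambda)$, the bound \eqref{weight} holds. The proof of Lemma~\ref{parity} then applies unchanged.

\medskip\noindent\textbf{Step 3: A weighted bound.}
We claim that for $n\le3$, with a polynomial weight in the norm of $w$,
\begin{equation}\label{weightedU}
\E[\Theta(G)U_n(w)^2]+N^2\,\E[N^{-\Lambda}\Theta(G)^2U_n(w)^2]\le C\|w\|_2^2 .
\end{equation}
Let $\Upsilon$ be $\Theta$ or $N^{2-\Lambda}\Theta^2$. In both cases $|\Upsilon^{(j)}|\le C_j\Upsilon\le C_jN^{\Lambda+2}$, and $\|\Upsilon(G^{(S)})\|_{p_1}\le C$ for $|S|\le6$.

Assume $w$ centered and expand the square. Consider a term whose set of labels is $S$, with $l$ labels occurring only once. Its pattern has total coefficient at most $Ch^{-l}$. By centering, we may replace $\Upsilon(G)$ by its mixed difference under deletion of these $l$ labels. For each of them, multiply the terms of $G$ containing it by $\epsilon_j\in[0,1]$. The mixed difference is then the integral of $\partial_{\epsilon_1}\cdots\partial_{\epsilon_l}\Upsilon(G(\epsilon))$ over $[0,1]^l$.

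With $y_S$ frozen, $G(\epsilon)-G^{(S)}$ and $\partial_{\epsilon_j}G$ are $O(h)$, while $\partial_{\epsilon_i}\partial_{\epsilon_j}G=h^2g(y_i,y_j)$. So the conditional expectation of the mixed difference is $\lesssim h^l\sum\prod|g(y_i,y_j)|$, the sum being over partial matchings of the $l$ labels. The Cauchy--Schwarz inequality, first in these $l$ variables and then in the shared ones, proves \eqref{weightedU}.

\medskip\noindent\textbf{Step 4: Comparison of square roots.}
Let $W=\sqrt R-\sqrt{\Theta(G)}$. By \eqref{basic} and \eqref{theta},
\[
(\cL+\tfrac12\mathcal U)W=-\tfrac12\sqrt\Theta\,\Big(\frac{\Theta'}\Theta\,r+N^{-\Lambda}\Theta\,\mathcal U\Big).
\]
The evolution associated with $\cL+\frac12\mathcal U$ is an isometry of $L^2(\mu^{\otimes N})$, and $|W_0|\le N^{-\Lambda}$. By Step 1 and \eqref{weightedU}, $\|W_t\|_2\le Ch$. For $|\phi|\le1$, Lemma~\ref{parity} now gives
\[
|\E[R\hat\phi]|\le|\E[\Theta\hat\phi]|+2\|W\|_2\|\sqrt\Theta\hat\phi\|_2+\|W\|_2^2\|\hat\phi\|_\infty\le Ch .
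\]
Thus $\|F_{N,1}-f\|_{L^1}\le Ch^2$. Finally, $R'=\min(R,4\Theta(G))$ is symmetric and satisfies
\begin{equation}\label{good}
\|R'\|_{p_0}\le C,\qquad R'\le4N^\Lambda,\qquad\|R-R'\|_1\le4\|W\|_2^2\le C/N .
\end{equation}
Lemma~\ref{static} applied to $R'$ proves \eqref{rate}.\qed

\subsection{The Lower Bound}

Suppose that $V_0+V_0^T=0$. Multiplying by $vf^0(z)f^0(z')$ and integrating in $v$ and $v'$ gives $K(x-x')=K*f^0(x)$ a.e., so $K$ is constant. For non-constant $K$ there is thus $u\in C_c^\infty(\cD)$ with $\alpha:=\int V_0\,u^{\otimes2}d\mu^{\otimes2}\ne0$.

Work first with a mollified kernel. Let $u_s$ solve $(\partial_s+M)u_s=0$ with $u_t=P(u\circ Z_t)$. By \eqref{linear} and Lemma~\ref{transfer}, $\E[R_t\hat u_t^2]=\|u_0\|_2^2+O(h)$. Expanding the square and using \eqref{rate},
\[
N\int\kappa_{N,2}(t)\,u^{\otimes2}f^{\otimes2}=\|u_0\|_2^2-\|u_t\|_2^2+O(h)=-2\int_0^t\!\!\int V_s\,u_s^{\otimes2}d\mu^{\otimes2}\,ds+O(h).
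\]
In the original variables, $V_s\,\mu^{\otimes2}$ is $(K(x-x')-K*f(x))\cdot\nabla_vf(z)f(z')$, which is Lipschitz in time with values in weighted $L^1$. Also $|u_s\circ Z_s^{-1}-Pu|\lesssim t$. The right side is therefore $-2\alpha t+O(t^2)+O(h)$, and this identity passes to admissible solutions.

Fix a small $t>0$, and subtract from $u$ its mean under $f(t)$. For large $N$,
\[
\Big|\int u^{\otimes2}(F_{N,2}-f^{\otimes2})\Big|=\Big|\int\kappa_{N,2}\,u^{\otimes2}f^{\otimes2}\Big|\ge\frac cN .
\]
Since the distance in \eqref{rate} increases with $m$, this proves the claim on any fixed range $2\le m\le m_0$.

For larger $m$, let $\varphi=\exp(i\lambda u/\sqrt m)$ and $\varphi_0=\int\varphi f=1+O(\lambda^2/m)$. Then
\[
\int\varphi^{\otimes m}(F_{N,m}-f^{\otimes m})=\sum_{n=1}^m\binom mn\varphi_0^{\,m-n}\int\kappa_{N,n}(\varphi-1)^{\otimes n}f^{\otimes n}.
\]
We use \eqref{rate} and Theorem~\ref{cumulants}, which is proved independently below. The term $n=1$ is at most $C\lambda\sqrt m/N$. The term $n=2$ has modulus at least $(c\lambda^2-C\lambda^3)m/N$. Each term with $n\ge3$ is at most $(C\lambda)^n(m/N)^{n/2}$. It remains to fix $\lambda$ small and then $m_0$ large.\qed

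\section{Proof of Theorem~\ref{cumulants}}

The hypothesis says that $\|R_0\|_2\le C$. By Lemma~\ref{transfer}, $\|R_t\|_{p_0}\le C$ on $[0,T]$. In Lagrangian variables, $\kappa_{N,n}(t)$ is the function $\kappa_n$ that Lemma~\ref{static} associates with $R_t$. Hence
\[
\int|\kappa_{N,n}(t)|\,f(t)^{\otimes n}\le\|\kappa_n\|_{p_0}\le C(p_0-1)^{-n/2}\binom Nn^{-1/2},
\]
which is the claimed bound.\qed

\appendix
\section{Admissible Solutions}\label{app}

Let $K_\delta=K*\rho_\delta$, and let $F_N^\delta$ and $f_\delta$ solve \eqref{liouville} and \eqref{vlasov} with this kernel and the same initial data. We call $F_N$ \emph{admissible} if, along some sequence $\delta\to0$, $F_N^\delta(t)\to F_N(t)$ against $C_c(\cD^N)$ for every $t$. The family $F_N^\delta$ is bounded in $L^1\cap L^2$ and weakly equicontinuous in time. So admissible solutions exist, and they solve \eqref{liouville} in the sense of distributions. If $K\in L^\infty\cap W^{1,1}_{\rm loc}$, there is only one solution in $L^\infty(0,T;L^1\cap L^\infty)$ by \cite{DL}.

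\begin{lemma}
Assume (H1), (H2), and $K\in L^\infty$ or $K\in H^1\cap L^4$. Then $f_\delta\to f$ in $C([0,T];L^1)$. For small $\delta$, the force $K_\delta*f_\delta$ is bounded in $L^\infty(0,T;W^{j,\infty})$ for every $j$, uniformly in $\delta$.
\end{lemma}

\begin{proof}
By (H2), $f$ and $\nabla f$ decay rapidly, and $|(K_\delta-K)*f|\le C\delta$. Subtracting the two equations gives $\frac d{dt}\|f_\delta-f\|_{L^1}\le C\|f_\delta-f\|_{L^1}+C\delta$, which proves the convergence.

Let $K\in L^\infty$. Then $\|K_\delta*f_\delta\|_{W^{j,\infty}}\le C\|f_\delta\|_{W^{j,1}}$, and the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{tame}
\frac d{dt}\|f_\delta\|_{W^{j,1}}\le C_j(1+\|f_\delta\|_{W^{1,1}})\|f_\delta\|_{W^{j,1}} .
\end{equation}
Suppose that $\|f_\delta\|_{W^{1,1}}$ first reaches $1+\sup_t\|f\|_{W^{1,1}}$ at times $t_\delta\to t_*$, along a sequence $\delta\to0$. Then $f_\delta(t_\delta)$ is bounded in $W^{2,1}$ and converges to $f(t_*)$ in $L^1$. It therefore converges in $W^{1,1}$, a contradiction. So \eqref{tame} bounds all norms on $[0,T]$.

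Let $K\in H^1\cap L^4$. As long as $|K_\delta*f_\delta|\le1+\|K*f\|_{L^\infty}$, the density $\int f_\delta\,dv$ is bounded. It then converges in $L^2$, so the forces converge uniformly, and the bound persists up to time $T$. Higher derivatives follow by induction from $\nabla^{j+1}(K_\delta*f_\delta)=\nabla K_\delta*\nabla_x^jf_\delta$, since a $W^{j,\infty}$ bound on the force makes $\nabla^jf_\delta$ decay rapidly.
\end{proof}

Our estimates are therefore uniform in $\delta$. For bounded $K$ the family $F_N^\delta(t)$ is tight, so the marginals and the measures $\kappa_{N,n}f^{\otimes n}$ converge weakly. The upper bounds pass to the limit by lower semicontinuity. For $K\in H^1\cap L^4$, the same argument applies to the part $R'$ in \eqref{good}, which is tight, and the remaining part has mass at most $C/N$.

Finally, we justify Remark~\ref{rem}. With $j=1$, \eqref{tame} gives a uniform Lipschitz bound on the forces for a short time. For bounded $K$, the density $\int f_\delta\,dv$ stays bounded in $L^1\cap L^\infty$ on every finite interval, so the Lipschitz bound is global if $\nabla K\in L^1+L^\infty$. In both cases a limit of $f_\delta$ satisfies (H2).

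\end{document}
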